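\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Unit vector fields with $L^p$ entropy productions:\\ factorization and optimal regularity without the Eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lorent and Peng showed that, for $1<p\le\frac43$, a solution of the planar Eikonal equation $|m|=1$, $\dv m=0$ lies in $B^{1/3}_{3p,\infty,\loc}$ exactly when its entropy productions lie in $L^p_\loc$. We extend this theorem to all $1<p<\infty$ and to arbitrary measurable unit vector fields, with no equation assumed. If the two Jin--Kohn entropy productions are in $L^p_\loc$, then so is $\dv m$, every entropy production is given by the chain rule, and $m\in B^{1/2}_{2p,\max\{4,2p\},\loc}$, away from a locally finite set of vortices when $p\ge2$. The converse also holds, and none of the three indices can be improved. The chain rule remains valid for $p=1$, and it holds for the absolutely continuous parts when the two productions are only measures.
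\end{abstract}

\section{Introduction}

\subsection{Entropies and the Eikonal equation}

Let $\Omega\subset\R^2\cong\C$ be open. Sequences with bounded Aviles--Giga energy give rise, in the limit, to vector fields satisfying
\begin{equation}\label{eik}
|m|=1\ \text{ a.e.},\qquad \dv m=0\ \text{ in }\mathcal D'(\Omega).
\end{equation}
Since \cite{DKMO}, these fields have been studied through \emph{entropies}, that is, maps $\Phi\in C^1(\Sp;\R^2)$ such that
\[
\tfrac{d}{dt}\Phi(e^{it})=\lambda_\Phi(e^{it})\,ie^{it}\quad\text{with }\lambda_\Phi\text{ real}.
\]
We write $ENT$ for the set of $C^2$ entropies. Every smooth unit vector field, divergence-free or not, obeys the \emph{chain rule}
\begin{equation}\label{chain}
\dv\Phi(m)=\lambda_\Phi(m)\dv m\qquad\text{for all }\Phi\in ENT.
\end{equation}
The Jin--Kohn entropies \cite{JK} are
\[
\Sigma_1(m)=\tfrac23\,(m_2^3,m_1^3),\qquad \Sigma_2(m)=\big(\tfrac23m_1^3-m_1,\ m_2-\tfrac23m_2^3\big),
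\]
with $\lambda_{\Sigma_1}(e^{it})=-\sin2t$ and $\lambda_{\Sigma_2}(e^{it})=\cos2t$. We combine their productions into the complex distribution
\[
g:=\dv\Sigma_2(m)-i\dv\Sigma_1(m).
\]

For solutions of \eqref{eik} the theory is now well developed. If all entropy productions vanish, then $m$ is locally Lipschitz away from a locally finite set of vortices \cite{JOP}. The productions are measures if and only if $m\in B^{1/3}_{3,\infty,\loc}$ \cite{GL}. Lorent and Peng \cite[Theorem 3]{LP} proved that for $1<p\le\frac43$ they are in $L^p_\loc$ if and only if $m\in B^{1/3}_{3p,\infty,\loc}$, and if and only if an $L^p$ kinetic equation holds. They conjectured that such productions vanish. After partial results in \cite{LLP25,LLP26}, this conjecture follows from the recent theorem of Tan, Wang and Wu \cite{TWW}: if $m$ solves \eqref{eik} and $g$ is a measure, then all productions are concentrated on the jump set.

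Under \eqref{eik}, the equivalence of \cite{LP} therefore describes only rigid fields. But the identity map is an entropy, so $\dv m$ is itself an entropy production. It is natural to ask only that it be in $L^p$, like the others, or to assume nothing about it. This gives a much larger class, which contains all smooth unit vector fields. We determine its regularity.

\subsection{On the regularity of fields with $L^p$ entropy productions}

\begin{thm}\label{T1}
Let $m:\Omega\to\Sp$ be measurable, $1<p<\infty$ and $q=\max\{4,2p\}$. The following are equivalent:
\begin{enumerate}
\item[(A)] $\dv m\in L^p_\loc(\Omega)$, and $m\in B^{1/3}_{3p,\infty,\loc}(\Omega\setminus S)$ for a locally finite set $S\subset\Omega$;
\item[(A$'$)] $\dv m\in L^p_\loc(\Omega)$, and $m\in B^{1/2}_{2p,q,\loc}(\Omega\setminus S)$ for a locally finite set $S\subset\Omega$;
\item[(B)] $\dv\Phi(m)\in L^p_\loc(\Omega)$ for all $\Phi\in ENT$;
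\item[(B$'$)] $\dv\Sigma_1(m),\ \dv\Sigma_2(m)\in L^p_\loc(\Omega)$;
\item[(C)] $e^{is}\cdot\nabla_x\one_{e^{is}\cdot m(x)>0}=\sigma^0+\partial_s\sigma^1$, where $\sigma^k=\mathcal L^2\otimes\sigma^k_x$ and $x\mapsto\|\sigma^k_x\|_{\mathcal M(\R/2\pi\Z)}$ is in $L^p_\loc(\Omega)$ for $k=0,1$;
\item[(D)] $\dv m\in L^p_\loc(\Omega)$ and the chain rule \eqref{chain} holds.
\end{enumerate}
Suppose that these conditions hold. If $p\le2$, then $m\in B^{1/2}_{2p,\infty,\loc}(\Omega)$ and one can take $S=\emptyset$ in (A). If $p<2$, one can also take $S=\emptyset$ in (A$'$). If $p\ge2$, one can choose $S$ so that, for each $x_0\in S$, the fields $m(x_0+\rho x)$ converge in $L^1_\loc(\R^2)$ as $\rho\to0$ to one of the vortices $\pm ix/|x|$.
\end{thm}

When $\dv m=0$, Theorem \ref{T1} gives the equivalence of \cite{LP} for $1<p\le2$ and the vanishing of the productions. This special case also follows from \cite{TWW}, which our proof does not use. For $p>2$, condition (A$'$) makes $m$ H\"older continuous off $S$. Thus the picture of \cite{JOP}, continuity away from isolated vortices, survives when the two Jin--Kohn productions are in $L^p$ instead of zero.

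Fields with $\dv m\in L^2$ occur in models of nematics. Bronsard, Golovaty, Lamy and Sternberg \cite{BGLS} showed that limits of $H^1$ unit fields with divergence bounded in $L^2$ lie in $W^{s,3}_\loc$ for all $s<\frac12$. Besov estimates and a blow-up description of vortices are obtained in \cite{GLdiv} for limits of a Ginzburg--Landau energy with penalized divergence. Both works start from an approximating sequence of Sobolev maps. Theorem \ref{T1} assumes none.

\subsection{Control of the divergence and of all entropies by two special ones}

The implication (B$'$)$\Rightarrow$(D) comes from the next result. We write $\mu=\mu^a\mathcal L^2+\mu^s$ for the Lebesgue decomposition of a measure, and $D^zm=m(\cdot+z)-m$.

\begin{thm}\label{T2}
Let $m:\Omega\to\Sp$ be measurable. Then $g$ is a Radon measure if and only if $\dv m$ is a Radon measure and $m\in B^{1/3}_{3,\infty,\loc}(\Omega)$. In that case, for all $\Phi\in ENT$,
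\begin{equation}\label{fact}
|\dv\Phi(m)|\le C\|\lambda_\Phi\|_{C^1}|g|,\qquad (\dv\Phi(m))^a=\lambda_\Phi(m)\,\bar m^2g^a,
\end{equation}
with $C$ an absolute constant. In particular $(\dv m)^a=\bar m^2g^a$.

Moreover, $g\in L^1_\loc$ if and only if $\dv m\in L^1_\loc$ and $\|D^zm\|^3_{L^3(U)}=o(|z|)$ for all $U\Subset\Omega$. The chain rule \eqref{chain} then holds.
\end{thm}

Write $m=e^{i\theta}$ and $\Sigma=(\Sigma_1,\Sigma_2)$. The factorization of \cite{LP} expresses the productions as multiples of $e^{2i\theta}\cdot\dv\Sigma(m)$. For integrable $g$, Theorem \ref{T2} says that this component always vanishes and that the orthogonal component $ie^{2i\theta}\cdot\dv\Sigma(m)$ equals $\dv m$. Lamy, Lorent and Peng \cite{LLP20} had removed the constraint $\dv m=0$ in the case $g=0$. Under \eqref{eik}, the Besov regularity and the bound in \eqref{fact} are proved in \cite{TWW}. That paper also identifies the singular parts of the productions. Without \eqref{eik} we only bound them.

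\subsection{Optimality}

\begin{thm}\label{T3}
Let $1<p<\infty$ and $q=\max\{4,2p\}$.
\begin{enumerate}[(i)]
\item In general $S$ cannot be taken empty in (A) if $p>2$, nor in (A$'$) if $p\ge2$.
\item Let $X$ be $B^s_{1,\infty}$ with $s>\frac12$, or $B^{1/2}_{r,\infty}$ with $r>2p$, or $B^{1/2}_{2p,\tilde q}$ with $\tilde q<q$. There is a continuous $m:\R^2\to\Sp$ that satisfies (B) and does not belong to $X_\loc$.
\end{enumerate}
\end{thm}

\section{Proof sketch}

\subsection{Ideas in the proof of Theorem \ref{T2}}
We average the Jin--Kohn fluxes over segments of length $\ell$ and obtain a map $Z:\Omega\to\C$. Its Jacobian controls the fourth power of the increments of $m$, up to a term linear in $g$. This is the determinant estimate of \cite{LP18,GL}. A Jacobian remains a divergence when it is multiplied by any function of $Z$. The distance from $Z$ to a suitable arc measures the variance of $m$ on the segment, so a singular weight turns the fourth power into the third. After averaging in $\log\ell$, the coefficient of $g$ is bounded. Since increments have mean zero, the absolutely continuous part of $g$ then drops out in the limit. The commutator argument of \cite{CET,DeI} concludes the proof.

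\subsection{Ideas in the proof of Theorem \ref{T1}}
We use an interaction identity of the type found in \cite{GP,GJO,GL,LP,BGLS}, derived here from the chain rule by Kruzhkov's doubling of variables. The cut-off errors that restrict the range of $p$ in \cite{LP} reduce to a single term involving $m\wedge m(\cdot+z)$. This term is almost additive in $z$. It acts like the distributional Jacobian of a circle-valued map \cite{BBM} and locates the vortices. The source enters through its increments, and a Littlewood--Paley decomposition then gives the index $q$.

\section{Preliminaries}

We set $a\cdot b=\re(\bar ab)$, $a\wedge b=\im(\bar ab)$ and $T^zm=m(\cdot+z)$. The constant in $\lesssim$ is absolute, or depends only on the exponent $r$ when there is one. Constants $C$ may also depend on $m$ and on cut-off functions, but not on scales or directions. Translations and convolutions are taken on compact subsets of $\Omega$, at small scales. For $0<s<1$, $m\in B^s_{r,q,\loc}$ means that $(2^{js}\sup_{|z|\le2^{-j}}\|D^zm\|_{L^r(U)})_{j\ge j_0}\in\ell^q$ for each $U\Subset\Omega$. By mollifying $\lambda_\Phi$, the chain rule with $\dv m\in L^1_\loc$ extends to all $C^1$ entropies.

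\subsection{The commutator argument}
Let $\rho_\ep$ be a standard mollifier and $\mathcal P^\ep_m=\ep^{-1}\fint_{B_\ep}|D^zm|^3dz$.

\begin{lem}\label{Lcomm}
Let $\Psi$ be the identity or $\Sigma_2-i\Sigma_1$, so that $\lambda_\Psi(a)=1$ or $a^2$. Assume that $G=\dv\Psi(m)$ is a Radon measure. Then for $\Phi\in ENT$ and $\zeta\in C_c^\infty(\Omega)$,
\[
\big|\la\dv\Phi(m)-(\lambda_\Phi\bar\lambda_\Psi)(m)G^a,\zeta\ra\big|\lesssim\|\lambda_\Phi\|_{C^1}\Big(\int|\zeta|\,d|G^s|+\liminf_{\ep\to0}\int|\zeta|\,\mathcal P_m^\ep\,dx\Big).
\]
\end{lem}

\begin{proof}
Normalize $\Phi(1)=0$ and $\|\lambda_\Phi\|_{C^1}\le1$. Extend $\Phi$, $\Psi$ and $\Lambda=\lambda_\Phi\bar\lambda_\Psi$ to $\C$ as $0$-homogeneous maps, multiplied by a radial cut-off which vanishes near $0$ and equals $1$ outside $B_{1/2}$. Put $m_\ep=m*\rho_\ep$, $s=(\ep\mathcal P^\ep_m)^{1/3}$ and $R_\ep=\Psi(m)*\rho_\ep-\Psi(m_\ep)$. Then $|\nabla m_\ep|\lesssim s/\ep$, and $|R_\ep|\lesssim s^2$ by Taylor's formula.

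Where $|m_\ep|>\frac12$, the smooth chain rule gives $\dv\Phi(m_\ep)=\Lambda(m_\ep)\dv\Psi(m_\ep)$. Elsewhere $s\gtrsim1$, so both sides are $O(s^3/\ep)$. Therefore
\[
\dv\Phi(m_\ep)=\Lambda(m_\ep)\,G*\rho_\ep-\dv\big(\Lambda(m_\ep)R_\ep\big)+O(\mathcal P^\ep_m).
\]
Test with $\zeta$, and use that $R_\ep\to0$ and $\Lambda(m_\ep)\,G^a*\rho_\ep\to\Lambda(m)G^a$ in $L^1_\loc$.
\end{proof}

\subsection{The Jin--Kohn fluxes}
In complex notation,
\[
g=\partial_1F_1(m)+\partial_2F_2(m),\qquad F_1(a)=\frac{a^3}6-\frac a2,\qquad F_2(a)=-i\Big(\frac{a^3}6+\frac a2\Big).
\]
For $e\in\Sp$, replacing $m(x)$ by $\bar e\,m(ex)$ replaces $g$ by $\bar e^2g(ex)$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{Lgeo}
Let $\theta_0\in(\frac1{10},\frac15)$, $I=\{e^{it}:|t|\le\theta_0\}$ and $\Gamma=F_2(I)$.
\begin{enumerate}[(i)]
\item $(F_1(b)-F_1(a))\wedge(F_2(b)-F_2(a))\ge\frac1{18}|b-a|^4$ for $a,b\in\Sp$.
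\item $\Gamma$ lies on the graph of a $1$-Lipschitz function over the real axis, and $F_2(a)\notin\Gamma$ for $a\in\Sp\setminus I$.
\item Let $\mu$ be a probability measure on $\Sp$, $Z=\int F_2\,d\mu$, $\vartheta>0$ and $|\phi|\le\theta_0-\vartheta$. Then
\[
\frac1{10}\int|F_2-Z|^2d\mu\le\dist(Z,\Gamma)\lesssim\vartheta^{-2}\int|a-e^{i\phi}|^2d\mu(a).
\]
\end{enumerate}
\end{lem}

\subsection{An interaction identity}
Let $r>2$. Let $\varphi$ be odd, $2\pi$-periodic and smooth off $2\pi\Z$, with $\varphi(t)=t^{r-3}$ on $(0,1)$ and $\int_0^\pi\varphi(t)\sin t\,dt=0$. Put
\[
E(\alpha)=\int_0^\alpha\varphi(t)e^{it}dt,\qquad \kappa=\frac1{2\pi}\int_0^{2\pi}E=\frac1\pi\int_0^\pi(\pi-t)\varphi(t)\cos t\,dt.
\]
The function $E$ is $2\pi$-periodic and $E(-\alpha)=\overline{E(\alpha)}$. Fix $e\in\Sp$. For $a=e^{i\theta}$, $b=e^{i\theta'}$ and $\alpha=\theta'-\theta$, define
\begin{gather*}
\Delta(a,b)=\int_0^\alpha\im E,\qquad R(a,b)=-e\cdot\big(aE(\alpha)\big),\qquad P(a,b)=\kappa\,e\cdot a+R(a,b),\\
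\mathcal A(a,b)=\int_{\theta'}^\theta P(e^{is},b)\,ie^{is}ds.
\end{gather*}
For each $r$ we fix two choices of $\varphi$.
\begin{enumerate}[(I)]
\item $\varphi$ changes sign once in $(0,\pi)$. Then $\im E\ge0$ on $(0,\pi)$, so $|a-b|^r\lesssim\Delta(a,b)$.
\item $\kappa=0$. This is possible because $\sin t$ and $(\pi-t)\cos t$ are linearly independent on $(1,2)$. Then $|a-b|^r\lesssim\Delta(a,b)+C_r\one_{|a-b|\ge0.9}$.
\end{enumerate}

\begin{lem}\label{Lalg}
The map $\mathcal A$ is well defined on $\Sp\times\Sp$. Each $\mathcal A(\cdot,b)$ is an entropy with multiplier $P(\cdot,b)$, and $\mathcal A(a,b)+\mathcal A(b,a)=\Delta(a,b)\,e$.
\end{lem}

The proof is in Appendix \ref{app}. Define the distribution $M(x,y)=\dv_x\mathcal A(m(x),m(y))$ on $\Omega\times\Omega$. In the variables $(x,z)=(x,y-x)$, Lemma \ref{Lalg} gives
\begin{equation}\label{double}
e\cdot\nabla_z\Delta(m,T^zm)=\dv_x\big[\mathcal A(m,T^zm)\big]+M(x+z,x)-M(x,x+z).
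\end{equation}
Suppose that the chain rule holds with $f=\dv m\in L^1_\loc$. Applying it for each fixed $y$ gives $M(x,y)=P(m(x),m(y))f(x)$. After integration against $\zeta(x)$, with $\zeta\in C_c^\infty(\Omega)$, the right-hand side of \eqref{double} is continuous in $z$. Hence, writing $m'=T^{te}m$ and $f'=T^{te}f$,
\begin{equation}\label{inter}
\int\zeta\,\Delta(m,T^{he}m)\,dx=\int_0^h\!\!\int\Big[\zeta\big(P(m',m)f'-P(m,m')f\big)-\nabla\zeta\cdot\mathcal A(m,m')\Big]dx\,dt.
\end{equation}

\section{Proof of Theorem \ref{T2}}

In the first two subsections $g$ is a Radon measure. For $\gamma\in C_c^\infty(\Omega;[0,1])$ and a function $H$ of the scale $\ell$, put
\[
\omega(\ell)=\sup_{|z|\le\ell}\|D^z(\gamma m)\|_{L^3},\qquad \la H\ra_n=\frac1n\int_{e^{-2n}}^{e^{-n}}H(\ell)\,\frac{d\ell}\ell.
\]

\begin{prop}\label{Pcubic}
There is an absolute $\eta_0>0$ such that, for $0<\eta\le\eta_0$,
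\[
\limsup_{n\to\infty}\big\la\omega(\ell)^3/\ell\big\ra_n\lesssim\eta^{-1/3}\int\gamma^3d|g^s|+\eta\int\gamma^3dx.
\]
\end{prop}

\subsection{A weighted Jacobian estimate}
We define the following objects for the direction $e=1$, and transport them to other directions by rotation. Choose $\theta_0$ in Lemma \ref{Lgeo} so that the sets $\{m=e^{\pm i\theta_0}\}$ are negligible. Write
\[
\delta_\ell u(x)=u(x+\tfrac\ell2)-u(x-\tfrac\ell2),\qquad u_{[\ell]}(x)=\int_{-1/2}^{1/2}u(x+s\ell)\,ds.
\]
For $K\ge1$ set
\begin{gather*}
Z=F_2(m)_{[\ell]},\qquad W=\ell^{-1/3}|\delta_\ell m|,\qquad \beta_K=\Big(1+\frac{\dist(Z,\Gamma)}{K^2\ell^{2/3}}\Big)^{-1/2},\\
Y_\ell=\ell^{-1/3}\beta_K\,\delta_\ell F_2(m),\qquad X_n^K(x)=\Big\la\int_{-1/2}^{1/2}Y_\ell(x-s\ell)\,ds\Big\ra_n.
\end{gather*}

\begin{lem}\label{Ljac}
We have $|X_n^K|\lesssim K$. For $0\le\zeta\in C_c^\infty(\Omega)$ and fixed $K$, as $n\to\infty$,
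\[
\Big\la\int\zeta\beta_KW^4dx\Big\ra_n\lesssim\Big|\int\zeta\,X_n^K\wedge g^a\,dx\Big|+K\int\zeta\,d|g^s|+o(1).
\]
\end{lem}

\begin{proof}
Let $u_j=F_j(m)*\rho_\ep$ and $g_\ep=g*\rho_\ep$. In Steps 1 and 2 we define $Z,\beta_K,Y_\ell,X_n^K$ with $u_2$ in place of $F_2(m)$.

\emph{Step 1: the bound on $X_n^K$.} Fix $x$ and $|s|<\frac12$. The horizontal segments $J_\ell$ of length $\ell$ centered at $x-s\ell$ increase with $\ell$. Their endpoints move at speeds $\frac12\pm s$. Let
\[
V(\ell)=\min_{\xi\in\C}\int_{J_\ell}|u_2-\xi|^2.
\]
The minimum is attained at $\xi=Z(x-s\ell)$. Differentiating, and using $t|a|^2+(1-t)|b|^2\ge t(1-t)|a-b|^2$, we get
\[
V'(\ell)\ge(\tfrac14-s^2)\,|\delta_\ell u_2(x-s\ell)|^2.
\]
Jensen's inequality and Lemma \ref{Lgeo}(iii) give $V(\ell)\le10\,\ell\dist(Z(x-s\ell),\Gamma)$. Since $V\lesssim1$,
\[
\big\la|Y_\ell(x-s\ell)|^2\big\ra_n\le\frac{10K^2}{(\frac14-s^2)\,n}\int_{e^{-2n}}^{e^{-n}}\frac{V'(\ell)\,d\ell}{V(\ell)+e^{-10n/3}}\lesssim\frac{K^2}{\frac14-s^2}.
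\]
As $(\frac14-s^2)^{-1/2}$ is integrable, $|X_n^K|\lesssim K$ everywhere, uniformly in $\ep$.

\emph{Step 2: the Jacobian.} We have $\ell\partial_1Z=\delta_\ell u_2$ and $\ell\partial_2Z=\ell(g_\ep)_{[\ell]}-\delta_\ell u_1$. Thus
\[
\ell^2\det\nabla Z=\delta_\ell u_1\wedge\delta_\ell u_2+\ell\,\delta_\ell u_2\wedge(g_\ep)_{[\ell]}.
\]
For $\beta\in C^1(\C)$ and $b(\xi)=\int_0^{\im\xi}\beta(\re\xi+it)\,dt$, we have $\beta(Z)\det\nabla Z=\nabla(\re Z)\wedge\nabla b(Z)$. Since $|Z|\le1$, integration by parts gives
\[
\Big|\int\zeta\,\beta(Z)\det\nabla Z\Big|\le\sup_{|\xi|\le1}|b(\xi)|\int|\nabla\zeta||\nabla Z|.
\]
By approximation this holds for continuous $\beta$. Our weight is at most $K\ell^{1/3}\dist(\xi,\Gamma)^{-1/2}$, so Lemma \ref{Lgeo}(ii) gives $|b|\lesssim K\ell^{1/3}$. Consequently
\[
\ell^{-4/3}\int\zeta\beta_K\,\delta_\ell u_1\wedge\delta_\ell u_2=-\int\zeta\,Y_\ell\wedge(g_\ep)_{[\ell]}+O\Big(K\int|\nabla\zeta|\,\ell|\nabla Z|\Big).
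\]
The error tends to $0$ with $\ell$, uniformly in $\ep$, by continuity of translations in $L^1_\loc$. The integral on the right equals
\[
\int_{-1/2}^{1/2}\int(\zeta Y_\ell)(x-s\ell)\wedge g_\ep(x)\,dx\,ds,
\]
and replacing $\zeta(x-s\ell)$ by $\zeta(x)$ costs $O(\ell^{2/3})$. The average $\la\cdot\ra_n$ of the left-hand side is therefore $-\int\zeta X_n^K\wedge g_\ep+o(1)$.

\emph{Step 3: conclusion.} Let $\ep\to0$ with $n$ fixed. The mollified quantities converge boundedly and in $L^1_\loc$, and $g^a*\rho_\ep\to g^a$ in $L^1_\loc$. The contribution of $g^s*\rho_\ep$ is controlled by Step 1. Lemma \ref{Lgeo}(i) finishes the proof.
\end{proof}

\subsection{From the fourth power to the third}
Define $Q\ge0$ by
\[
Q(x)^2=\ell^{-2/3}\sum_{y\in\{x,\,x\pm\ell/2\}}\int_{-1/2}^{1/2}|m(x+s\ell)-m(y)|^2ds.
\]
Jensen's inequality gives
\begin{equation}\label{WQ}
\int\gamma^3(W^3+Q^3)\lesssim\omega(\ell)^3/\ell+C\ell^2.
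\end{equation}
If $m(y)\in\{e^{it}:|t|\le\theta_0-\vartheta\}$ for one of the three points $y$, then Lemma \ref{Lgeo}(iii) gives
\begin{equation}\label{dQ}
\dist(Z(x),\Gamma)\lesssim\vartheta^{-2}\ell^{2/3}Q(x)^2.
\end{equation}

\begin{lem}\label{Lclose}
There are a finite set $\mathcal D\subset\Sp$ and $\eta_0>0$, both absolute, such that for $0<\eta\le\eta_0$
\[
\big\la\omega(\ell)^3/\ell\big\ra_n\lesssim\eta^{-1/3}\sum_{e\in\mathcal D}\Big\la\int\gamma^3\beta_1W^4\Big\ra_n+\eta\int\gamma^3+o(1),
\]
where $\beta_1$ and $W$ are taken in the direction $e$.
\end{lem}

\begin{proof}
Write $a=\sum_k\psi_k(a)$ on $\Sp$, with finitely many smooth $\psi_k:\Sp\to\C$ supported in arcs of length $\frac1{50}$. For each $k$ choose two independent directions $e$ with $\supp\psi_k\subset\{e\,e^{it}:|t|\le\frac1{20}\}$. Let $\mathcal D$ be the set of all these directions.

For any $v\in L^3(\R^2)$ and $0\le t\le h/2$, we have $\|D^{te}v\|_3\le\|D^{\ell e}v\|_3+\|D^{(\ell+t)e}v\|_3$. Average over $\ell\in[h,3h/2]$. Since each $|z|\le h$ is a sum of boundedly many such steps $\pm te$ in the two directions,
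\[
\omega(h)^3\lesssim\sum_{k}\sum_e\fint_h^{2h}\|D^{\ell e}(\gamma\psi_k(m))\|_3^3\,d\ell.
\]
Fix $k$ and rotate so that $e=1$. We have $|\delta_\ell\psi_k(m)|\lesssim\ell^{1/3}W$. Where this increment is nonzero, \eqref{dQ} applies with $\vartheta=\frac1{20}$, so $\beta_1^{-3}\lesssim1+Q^3$. Young's inequality gives $W^3\le\eta^{-1/3}\beta_1W^4+\eta\beta_1^{-3}$. Using \eqref{WQ} and $\omega(2h)\le2\omega(h)$, we obtain
\[
\frac{\omega(h)^3}h\lesssim\eta^{-1/3}\sum_{e\in\mathcal D}\fint_h^{2h}\!\!\int\gamma^3\beta_1W^4\,dx\,d\ell+\eta\int\gamma^3+\eta\,\frac{\omega(h)^3}h+Ch^2.
\]
For small $\eta$ the third term is absorbed. Now integrate against $\frac{dh}{nh}$ over $[e^{-2n},e^{-n}/2]$. The remaining range $[e^{-n}/2,e^{-n}]$ is controlled by $\omega(2h)\le2\omega(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcubic}]
Lemma \ref{Ljac} with $K=1$, Lemma \ref{Lclose} and \eqref{WQ} show that, in every direction, $\la W^3+Q^3\ra_n$ is bounded in $L^1_\loc$. Fix a direction, say $e=1$. Let $\nu$ be a weak limit of the measures $\la\beta_1W^4\ra_n\,dx$ along a subsequence. By Lemma \ref{Lclose} it suffices to prove that $\nu\lesssim|g^s|$.

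We may assume that $X_n^K\rightharpoonup X^K$ weakly$*$ in $L^\infty_\loc$ for each $K\in\mathbb N$. As $\beta_1\le\beta_K$, Lemma \ref{Ljac} gives
\begin{equation}\label{nuK}
\nu\lesssim|g|,\qquad \nu\lesssim|X^K||g^a|\,dx+K|g^s|\quad\text{for all }K.
\end{equation}
It is therefore enough to show that $X^K\to0$ locally in measure as $K\to\infty$, since then $\nu^a=0$.

The sequence $\la Y_\ell\ra_n$ is bounded in $L^3_\loc$. Its difference from $X_n^K$ tends to $0$ in distributions, because $\ell|Y_\ell|\lesssim\ell^{2/3}$. Hence $\la Y_\ell\ra_n\rightharpoonup X^K$ in $L^3_\loc$. For the same reasons,
\[
\la\ell^{-1/3}\delta_\ell F_2(m)\ra_n\rightharpoonup0\quad\text{in }L^3_\loc.
\]
On $\Omega_\vartheta=\{m=e^{it}:|t|\le\theta_0-\vartheta\}$, estimate \eqref{dQ} gives
\[
|Y_\ell-\ell^{-1/3}\delta_\ell F_2(m)|\lesssim(1-\beta_K)W\lesssim\vartheta^{-2}K^{-2}Q^2W.
\]
Thus $\|X^K\|_{L^1(\Omega_\vartheta\cap U)}\le C_U\vartheta^{-2}K^{-2}$ for $U\Subset\Omega$.

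At almost every point of $\{m\notin I\}$ we have $Z\to F_2(m)\notin\Gamma$ as $\ell\to0$, so $\sup_{\ell\le e^{-n}}\beta_K\to0$. By H\"older's inequality and the bound on $\la W^3\ra_n$, we get $X^K=0$ on this set. These two cases exhaust $\Omega$ up to a null set, by the choice of $\theta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} completed}
Assume that $g$ is a Radon measure. Let $U\Subset\Omega$ be open and $\zeta\in C_c^\infty(U)$ with $|\zeta|\le1$. Choose $\gamma\in C_c^\infty(U;[0,1])$ equal to $1$ near $\supp\zeta$. Then $\int|\zeta|\mathcal P^\ep_m\le\omega(\ep)^3/\ep$ for small $\ep$. Lemma \ref{Lcomm} and Proposition \ref{Pcubic} show that $\dv\Phi(m)$ is a measure and that
\[
\big|\dv\Phi(m)-\lambda_\Phi(m)\bar m^2g^a\big|\lesssim\|\lambda_\Phi\|_{C^1}\big(\eta^{-1/3}|g^s|+\eta\,\mathcal L^2\big),\qquad0<\eta\le\eta_0.
\]
We let $\eta\to0$ for the absolutely continuous part and take $\eta=\eta_0$ for the singular part. This proves \eqref{fact}. Taking $\Phi$ to be the identity shows that $\dv m$ is a measure. If $g\in L^1_\loc$, we obtain \eqref{chain}.

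For the regularity, use choice (I) with $r=3$. The multipliers $P(\cdot,b)$ are uniformly Lipschitz, and the bound in \eqref{fact} extends to Lipschitz multipliers by mollification. Hence $|M|\lesssim|g|\otimes\mathcal L^2$. By \eqref{double}, the continuous function $z\mapsto\int\zeta\Delta(m,T^zm)$ has a bounded derivative in the direction $e$ near $0$, uniformly in $e$. It vanishes at $0$, so $m\in B^{1/3}_{3,\infty,\loc}$. If $g\in L^1_\loc$, the inner integral in \eqref{inter} tends to $0$ with $t$, uniformly in $e$. This gives $\|D^zm\|_{L^3(U)}^3=o(|z|)$.

Both converse statements follow from Lemma \ref{Lcomm} with $\Psi$ the identity. \qed

\section{Proof of Theorem \ref{T1}}

\subsection{Reduction to (D)$\Rightarrow$(A$'$)}
Clearly (D)$\Rightarrow$(B)$\Rightarrow$(B$'$), and (B$'$)$\Rightarrow$(D) by Theorem \ref{T2}.

For smooth $\psi$, the map $a\mapsto\int\psi(s)e^{is}\one_{e^{is}\cdot a>0}\,ds$ is an entropy. Its multiplier at $e^{i\theta}$ is $\psi(\theta+\frac\pi2)+\psi(\theta-\frac\pi2)$. Thus (D) gives (C) with $\sigma^1=0$ and $\sigma^0_x=(\delta_{\theta(x)+\pi/2}+\delta_{\theta(x)-\pi/2})\dv m(x)$. Taking $\psi=\cos2s$ and $\psi=\sin2s$ shows that (C)$\Rightarrow$(B$'$).

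The implication (A$'$)$\Rightarrow$(A) follows from $|D^zm|^{3p}\le2^p|D^zm|^{2p}$. Assume (A). Then $\mathcal P^\ep_m$ is bounded in $L^p_\loc(\Omega\setminus S)$. Lemma \ref{Lcomm}, with $\Psi$ the identity, gives (B) in $\Omega\setminus S$, and hence the chain rule there. Since $\Phi(m)$ is bounded and $\dv m\in L^1_\loc(\Omega)$, cutting off a disc of radius $\rho$ around a point of $S$ costs $o(1)$ as $\rho\to0$. So (D) holds in $\Omega$.

It remains to deduce (A$'$) and the last assertions of the theorem from (D). From now on (D) holds, $f=\dv m$ and $r=2p$.

\subsection{The terms of the interaction identity}
Let $\mu=\min\{1,r-2\}$. For $|\alpha|\le\pi$ we have $|E(\alpha)|\lesssim|\alpha|^{r-2}$, $|E'(\alpha)|\lesssim|\alpha|^{r-3}$ and $|\im E(\alpha)|\lesssim|\alpha|^{r-1}$. These bounds give
\begin{gather}
|R(a,b)|\lesssim|a-b|^{r-2},\qquad|R(a,b)-R(b,a)|\lesssim|a-b|^{r-1},\label{R1}\\
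|R(a,b)-R(a',b')|\lesssim(|a-b|+|a'-b'|)^{r-2-\mu}(|a-a'|+|b-b'|)^\mu.\label{R2}
\end{gather}
Since $(e\cdot e^{is})ie^{is}=\frac i2(\bar ee^{2is}+e)$, we also have, for $b=ae^{i\alpha}$ and $|\alpha|\le\pi$,
\[
\mathcal A(a,b)=-\kappa\Big(\frac{\bar e}4(b^2-a^2)+\frac{ie}2\alpha\Big)+O(|\alpha|^{r-1}),\qquad\alpha=a\wedge b+O(|\alpha|^3).
\]
Suppose that $r\le4$ or $\kappa=0$, and write $w=D^{te}m$. Then \eqref{inter} becomes
\begin{equation}\label{split}
\int\zeta\,\Delta(m,T^{he}m)=\int_0^h\big(\kappa\mathcal T(t)+\mathcal S(t)+\mathcal E(t)\big)\,dt,
\end{equation}
where
\begin{align*}
\mathcal T(t)&=\int\zeta\,D^{te}(f\,e\cdot m)+\nabla\zeta\cdot\Big(\frac{\bar e}4D^{te}(m^2)+\frac{ie}2\,m\wedge T^{te}m\Big),\\
\mathcal S(t)&=\int\zeta\,R(m,T^{te}m)\,D^{te}f,\qquad|\mathcal E(t)|\lesssim\int\big(|\nabla\zeta|+|\zeta||T^{te}f|\big)|w|^{r-1}.
\end{align*}

\begin{lem}\label{Lcur}
Assume that $\|D^zm\|^3_{L^3(U)}\le C_U|z|^{1+\delta}$ for all $U\Subset\Omega$, where $0<\delta\le\frac12$. Then there are numbers $\mathcal J_e(\zeta)$ such that
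\[
|\mathcal J_e(\zeta)|\le C,\qquad|\mathcal T(t)-2t\mathcal J_e(\zeta)|\le Ct^{1+\delta}.
\]
Here $C$ depends only on $\delta$, $\zeta$, a neighborhood $U$ of $\supp\zeta$, $C_U$ and $\|f\|_{L^1(U)}$.
\end{lem}

\begin{proof}
The two terms containing $D^{te}$ are linear in $t$ up to $O(t^2)$, as one sees by moving the difference onto the test function. It remains to treat $J(t)=\int\psi\,m\wedge T^{te}m$ for $\psi\in C_c^\infty(\Omega)$. We use
\[
|\sin(\alpha+\alpha')-\sin\alpha-\sin\alpha'|\lesssim|e^{i\alpha}-1|^3+|e^{i\alpha'}-1|^3.
\]
Translating $\psi$ by $te$ in $J(s)$ costs at most $Ct\|D^{se}m\|_{L^1(U)}\le Cts^{\delta}$. Hence
\[
|J(t+s)-J(t)-J(s)|\le C(t+s)^{1+\delta}.
\]
It follows that $2^kJ(2^{-k}t)$ converges to an additive function $j(t)$ with $|J(t)-j(t)|\le Ct^{1+\delta}$. This function is bounded on an interval, so it is linear with bounded slope.
\end{proof}

\subsection{Proof of (D)$\Rightarrow$(A$'$)}
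Let $\gamma\le1$ be the standard bump function of a small disc, so that all its positive powers are smooth. Except in Step 2, we take $\zeta=\gamma^r$ in \eqref{split}. Put
\[
N(h)=h+\sup_{|z|\le h}\|\gamma D^zm\|_{L^r}.
\]
Since $(r-2)p'=r$, estimate \eqref{R1} and the inequalities of H\"older and Young give, for $t\le h$ and any $\eta>0$,
\begin{equation}\label{crude}
h\big(|\mathcal S(t)|+|\mathcal E(t)|\big)\le Ch\big(N(h)^{r-2}+N(h)^{r-1}\big)\le\eta N(h)^r+C_\eta h^p.
\end{equation}
All suprema below are over $e\in\Sp$ and $0<t\le h$.

\medskip\noindent\emph{Step 1: if $p\le2$, then $m\in B^{1/2}_{2p,\infty,\loc}(\Omega)$.}
With choice (I), identity \eqref{split} gives
\begin{equation}\label{M1}
N(h)^r\le Ch^r+Ch\sup\big(|\mathcal T|+|\mathcal S|+|\mathcal E|\big).
\end{equation}
By \eqref{crude}, $N(h)^r\le Ch^p+Ch\sup|\mathcal T|$.

Suppose first that $p\le\frac32$. The trivial bound $|\mathcal T(t)|\le CN(h)$ yields $N(h)^r\le C(h^p+h^{r'})\le Ch^p$, because $r'\ge\frac32$. As $r\le3$, we also get $\|D^zm\|_{L^3(U)}^3\le C|z|^p$.

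For general $p\le2$, apply this with the exponent $\min\{p,\frac32\}$. Lemma \ref{Lcur} then gives $|\mathcal T(t)|\le Ct$. Hence $N(h)^r\le C(h^p+h^2)\le Ch^p$.

\medskip\noindent\emph{Step 2: the vortex measure for $p\ge2$.}
In this step we use \eqref{split} with $r=4$, choice (I) and any $\zeta\in C_c^\infty(\Omega)$. By Step 1, $\|w\|_{L^4}\le Ct^{1/2}$ locally. Thus $|\mathcal S(t)|\le Ct\|D^{te}f\|_{L^2(U)}=o(t)$. For every $L>0$,
\[
|\mathcal E(t)|\le C(1+L)t^{3/2}+Ct\|f\one_{|f|>L}\|_{L^2(U)},
\]
so $\mathcal E(t)=o(t)$ as well. By Lemma \ref{Lcur},
\begin{equation}\label{nu}
\lim_{h\to0}h^{-2}\int\zeta\,\Delta(m,T^{he}m)=\kappa\mathcal J_e(\zeta).
\end{equation}
The limit is a nonnegative distribution, hence a Radon measure $\nu_e$. Let $\nu$ be the sum of these measures over the two coordinate directions. For a number $\ep=\ep(p)>0$ fixed in Step 3, define the locally finite set
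\[
S=\{x\in\Omega:\nu(\{x\})\ge\ep^4\}.
\]
Let $x_0\notin S$. On a small disc around $x_0$, \eqref{nu} gives $\int|D^zm|^4\lesssim\ep^4|z|^2$ for small $z$. This holds first in the coordinate directions, and then in all directions by the triangle inequality. Write $m_{x,s}$ for the mean of $m$ on $B_s(x)$. For $x$ near $x_0$ and small $s$, H\"older's inequality now gives
\begin{equation}\label{bmo}
\fint_{B_s(x)}|m-m_{x,s}|\lesssim\ep.
\end{equation}

\medskip\noindent\emph{Step 3: if $p\ge2$, then $m\in B^{1/2}_{2p,\infty,\loc}(\Omega\setminus S)$.}
Return to $r=2p$, and take $\gamma$ supported near $x_0\notin S$. Let $n\in\mathbb N$, $|z|\le h$ and $s=2^{-n}h$. By \eqref{bmo}, $|m_{x,s}-m_{x+z,s}|\lesssim(n+1)\ep$. Suppose that $\ep$ is so small that this difference is at most $\frac12$. Then $|D^zm(x)|\ge0.9$ forces $|m(y)-m_{y,s}|\ge\frac15$ at $y=x$ or at $y=x+z$. Therefore
\[
\int\gamma^r\one_{|D^zm|\ge0.9}\lesssim N(2^{-n}h)^r+Ch^r.
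\]
With choice (II), identity \eqref{split} gives
\begin{equation}\label{M2}
N(h)^r\le C_0N(2^{-n}h)^r+Ch^r+Ch\sup\big(|\mathcal S|+|\mathcal E|\big),
\end{equation}
where $C_0$ depends only on $r$. We fix $n$ with $C_02^{-n}\le\frac14$, and then fix $\ep$.

By \eqref{crude}, $N(h)^r\le2C_0N(2^{-n}h)^r+Ch^p$. Step 1 with exponent $2$ gives $N(h)^r\le Ch^2$, so $(2C_0)^kN(2^{-nk}h)^r\to0$ as $k\to\infty$. Iterating,
\[
N(h)^r\le Ch^p\sum_{k\ge0}(2C_02^{-np})^k\le Ch^p.
\]

\medskip\noindent\emph{Step 4: the index $q$.}
If $p<2$, let $\gamma$ be any bump and use \eqref{M1}. If $p\ge2$, take $\gamma$ as in Step 3 and use \eqref{M2}. In both cases $\|D^zm\|_{L^r(U)}\le C|z|^{1/2}$ on a neighborhood $U$ of $\supp\gamma$. We replace $f$ by $f\one_U$. For $j\ge j_0$ and $h=2^{-j}$, put
\[
u_j=2^{j/2}N(2^{-j}),\qquad\hat u_j=\sup_{k\ge j_0}2^{-|j-k|/4}u_k<\infty.
\]
We must prove that $u\in\ell^q$.

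Divide \eqref{M1} or \eqref{M2} by $h^p$. The term $\mathcal T$ appears only for $p<2$, and contributes $Ch^{2-p}$. The part of $\mathcal E$ containing $\nabla\zeta$ contributes $Ch^{1/2}$. The first term of \eqref{M2} contributes at most $C_02^{-np/2}\hat u_j^r\le\frac14\hat u_j^r$. Hence, for some $\delta\in(0,1)$,
\begin{equation}\label{uj}
u_j^r\le\tfrac14\hat u_j^r+C2^{-\delta j}+Ch^{-p}\sup\int\gamma^r\,h|T^{te}f||w|^{r-1}+Ch^{1-p}\sup|\mathcal S|.
\end{equation}

In the third term we use Young's inequality where $h|T^{te}f|\le1$, and $|w|\le2$ elsewhere. This bounds the term by $\frac18u_j^r+Ca_j$, where
\[
a_j=\int|f|^p\min\big\{(2^{-j}|f|)^p,(2^{-j}|f|)^{1-p}\big\},\qquad\sum_ja_j\le C\|f\|_{L^p}^p.
\]

For the last term, let $f=\sum_{k\ge0}f_k$ be a Littlewood--Paley decomposition and $\phi_k=\|f_k\|_{L^p}$. The embedding $L^p\subset B^0_{p,\max\{2,p\}}$ \cite[\S2.3.2, \S2.5.6]{Tr} says that $\phi\in\ell^{q/2}$. Put $\Xi=\gamma^rR(m,T^{te}m)$, so that $\mathcal S=\sum_k\int\Xi\,D^{te}f_k$.

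For $k\le j$, we have $\|D^{te}f_k\|_{L^p}\le C2^{k-j}\phi_k$ and $\|\Xi\|_{L^{p'}}\le Ch^{p-1}u_j^{r-2}$.

For $k>j$, the function $f_k$ is reproduced by convolution with a mean-zero Schwartz kernel at scale $2^{-k}$. Hence
\[
\Big|\int\Xi\,D^{te}f_k\Big|\le C\phi_k\sup_{|z|\le2^{-k}}\|D^z\Xi\|_{L^{p'}}.
\]
For such $z$ we have $\|\gamma w\|_r+\|\gamma T^zw\|_r\le Ch^{1/2}u_j$. Since $h\le u_j$, we also have
\[
\|\gamma D^zm\|_r+\|\gamma T^{te}D^zm\|_r\le C2^{-k/2}(u_k+h)\le Ch^{1/2}2^{-(k-j)/4}\hat u_j.
\]
By \eqref{R1}, \eqref{R2} and H\"older's inequality,
\[
\|D^z\Xi\|_{L^{p'}}\le Ch^{p-1}\big(2^{-\mu(k-j)/4}\hat u_j^{r-2}+2^{-k}\big),
\]
where the term $2^{-k}$ comes from the increment of $\gamma^r$.

Summing over $k$, we obtain
\[
h^{1-p}|\mathcal S|\le C\hat u_j^{r-2}\tilde\phi_j+C2^{-j},\qquad\tilde\phi_j=\sum_k2^{-\mu|j-k|/4}\phi_k,
\]
and $\tilde\phi\in\ell^{q/2}$. By Young's inequality, \eqref{uj} becomes
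\[
u_j^r\le\tfrac12\hat u_j^r+Cv_j^r,\qquad v_j=\tilde\phi_j^{1/2}+a_j^{1/r}+2^{-\delta j/r}.
\]
We have $v\in\ell^q$ because $q\ge r$. The operation $u\mapsto\hat u$ is idempotent and bounded on $\ell^q$. Applying it to the last inequality gives $\hat u^r\le\frac12\hat u^r+C\hat v^r$. Thus $u\le\hat u\le C\hat v\in\ell^q$. This proves (A$'$), with $S=\emptyset$ when $p<2$.

\subsection{The points of $S$ are vortices}
Let $p\ge2$ and assume that $0\in S$. The fields $m_\rho=m(\rho\,\cdot)$ satisfy the chain rule, and $\dv m_\rho\to0$ in $L^2_\loc(\R^2)$. Step 1 and scaling give $\|D^zm_\rho\|_{L^4(B_R)}\le C|z|^{1/2}$ for each $R$, uniformly for small $\rho$. Hence the family is precompact in $L^1_\loc$.

Any limit $m_0$ satisfies (C) on $\R^2$ with $\sigma^0=\sigma^1=0$. By \cite[Theorem 1.1]{JOP}, such a field is constant or equal to $\pm i(x-x_1)/|x-x_1|$ for some $x_1$.

For fixed $t$, the quantity $\mathcal T(t)$ converges along the sequence. The remainder in Lemma \ref{Lcur} is uniform in $\rho$, so $\mathcal J_e(\zeta)$ converges too. By \eqref{nu}, the measure associated with $m_0$ is the limit of the dilates $A\mapsto\nu(\rho A)$. This limit is $\nu(\{0\})\delta_0\ne0$. The measure in \eqref{nu} vanishes wherever the field is smooth, so $m_0=\pm ix/|x|$. The set of limit points of $m_\rho$ as $\rho\to0$ is connected, so the sign does not depend on the sequence. This completes the proof of Theorem \ref{T1}. \qed

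\section{Proof of Theorem \ref{T3}}

\emph{The vortex.} All entropy productions of $m=ix/|x|$ vanish. By homogeneity, $\|D^zm\|_{L^r(B_1)}\gtrsim|z|^{2/r}$ for small $z$. Thus $m\notin B^{1/3}_{3p,\infty,\loc}$ for $p>2$, and $m\notin B^{1/2}_{2p,q,\loc}$ for $p\ge2$. This proves (i).

\medskip\noindent\emph{Disjoint oscillations.} For $k\ge k_0$ let $h_k=2^{-k}$. Choose disjoint intervals $I_k\subset(0,1)$, with left endpoints $b_k$, whose lengths are multiples of $h_k$ comparable to $2^{-\sqrt k}$. Define $M_k$ by $M_k^p|I_k|=(k\log^2k)^{-1}$. Let $m=e^{i\theta}$, where
\[
\theta(x)=\sqrt{M_kh_k}\,\sin\big(\pi(x_1-b_k)/h_k\big)\quad\text{for }x_1\in I_k,
\]
and $\theta=0$ elsewhere. The truncations to finitely many intervals are Lipschitz and converge uniformly. Their divergences are at most $\pi M_k$ on $I_k\times\R$, so they are bounded in $L^p_\loc$. By \eqref{chain} for the truncations, $m$ satisfies (B). On the other hand,
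\[
h_k^{-1/2}\|D^{h_k}m\|_{L^r((0,1)^2)}\gtrsim(k\log^2k)^{-\frac1{2p}}\,|I_k|^{\frac1r-\frac1{2p}}.
\]
For $r=1$ this decays more slowly than any power of $h_k$. For $r>2p$ it is unbounded. For $r=2p$ it is not in $\ell^{\tilde q}$ when $\tilde q<2p$. This proves (ii), except when $p<2$ and $2p\le\tilde q<4$.

\medskip\noindent\emph{Superposed oscillations.} For the remaining case we construct a continuous field that satisfies (B) with exponent $2$ and is not in $B^{1/2}_{1,\tilde q,\loc}$ for any $\tilde q<4$. The mechanism, and the exponent $4$, are those of the bumpy surfaces of Naor and Young \cite{NY}.

Let $\alpha_k=(k\log^2(k+1))^{-1/4}$, and start from the zero angle $\theta_0\equiv0$. Suppose that $\theta_{k-1}\in C_c^\infty(B_1)$ is given, and put $n=e^{i\theta_{k-1}}$. By the flow-box and Vitali theorems, half of the area of $B_1$ is covered by finitely many disjoint discs on which there is a smooth $\xi$ with
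\[
in\cdot\nabla\xi=0,\qquad1\le|\nabla\xi|\le2.
\]
Take a smooth $\chi$, compactly supported in their union, with $0\le\chi\le1$ and $\int\chi\ge1$. Set
\[
\theta_k=\theta_{k-1}+\alpha_k\sqrt h\,\chi\sin(\xi/h).
\]
As $h\to0$, the divergences $f_k=ie^{i\theta_k}\cdot\nabla\theta_k$ satisfy
\[
f_k=f_{k-1}-\tfrac12\alpha_k^2\chi^2\,(n\cdot\nabla\xi)\sin(2\xi/h)+O(\sqrt h).
\]
The oscillating term is bounded by $\alpha_k^2$ and tends weakly to $0$. Moreover, averaging over the oscillations gives
\[
\lim_{h\to0}h^{-1/2}\sum_{e\in\{1,i\}}\|D^{he}\theta_k\|_{L^1}=\frac{4\alpha_k}\pi\int\chi\sum_{j=1,2}\big|\sin(\partial_j\xi/2)\big|\gtrsim\alpha_k.
\]
We can therefore choose a dyadic $h=h_k<h_{k-1}$ so small that
\[
\|f_k\|_{L^2}^2\le\|f_{k-1}\|_{L^2}^2+4\alpha_k^4,\qquad\sum_{e\in\{1,i\}}\|D^{h_ke}\theta_k\|_{L^1}\gtrsim\alpha_k\sqrt{h_k}.
\]
We let the $h_k$ decrease so fast that $\theta_k$ converges uniformly to some $\theta$ with $|\theta|\le1$ and $\|\theta-\theta_k\|_\infty=o(\alpha_k\sqrt{h_k})$.

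Since $\alpha\in\ell^4$, the $f_k$ are bounded in $L^2$. Hence $m=e^{i\theta}$ satisfies (B) with exponent $2$, and so with every $p\le2$. For large $k$,
\[
h_k^{-1/2}\sup_{|z|\le h_k}\|D^zm\|_{L^1}\gtrsim\alpha_k,
\]
and $\alpha\notin\ell^{\tilde q}$ for $\tilde q<4$. \qed

\appendix
\section{Computations needed in Lemmas \ref{Lgeo} and \ref{Lalg}}\label{app}

\begin{proof}[Proof of Lemma \ref{Lgeo}]
With $s=|b-a|/2\le1$, the left-hand side of (i) equals
\[
\tfrac14|b-a|^2-\tfrac1{36}|b^3-a^3|^2=s^2-s^2\big(1-\tfrac43s^2\big)^2\ge\tfrac89s^4.
\]
Next, $\frac d{dt}F_2(e^{it})=e^{2it}\cos t$. This shows that $\Gamma$ is a graph with slope at most $\tan\frac25<1$. For $|\phi|\le\frac15$ and all $u$, it also gives
\begin{align*}
e^{2i\phi}\wedge\big(F_2(e^{i(\phi+u)})-F_2(e^{i\phi})\big)&=\tfrac23\big[\cos\phi\,(1-\cos^3u)-\sin\phi\sin^3u\big]\\
&\ge(1-\cos u)\big(\tfrac12\cos\phi-\tfrac43|\sin\phi|\big)\ge\tfrac1{10}|e^{iu}-1|^2.
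\end{align*}
This completes the proof of (ii). Since $F_2$ is $1$-Lipschitz, integrating the last inequality gives, for $|\phi|\le\theta_0$,
\[
\int|F_2-Z|^2d\mu\le\int|a-e^{i\phi}|^2d\mu(a)\le10\,|Z-F_2(e^{i\phi})|.
\]
Minimizing over $\phi$ proves the first inequality in (iii).

For the second, write $a=e^{i(\phi+t)}$ with $|t|\le\pi$, and let $\bar t=\int t\,d\mu$. Taylor's formula gives $|Z-F_2(e^{i(\phi+\bar t)})|\lesssim\int t^2d\mu$. This suffices if $|\bar t|\le\vartheta$. Otherwise $\int t^2d\mu\ge\vartheta^2$, and the claim follows from $\dist(Z,\Gamma)\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lalg}]
Put $\tilde E=\kappa-E$. Then
\[
P(e^{is},b)\,ie^{is}=\tfrac i2\Big(\bar e\,e^{2is}\tilde E(\theta'-s)+e\,\overline{\tilde E(\theta'-s)}\Big).
\]
The second term has mean zero in $s$ by the definition of $\kappa$. So does the first, because an integration by parts shows that $\int_0^{2\pi}\tilde E(\alpha)e^{-2i\alpha}d\alpha$ is a multiple of $\int_0^{2\pi}\varphi(\alpha)e^{-i\alpha}d\alpha=0$. Hence $\mathcal A$ is well defined and $\mathcal A(\cdot,b)$ is an entropy.

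In $\mathcal A(a,b)+\mathcal A(b,a)$ the terms containing $\kappa$ cancel. Since $R(e^{is},e^{it})=-\int_s^t\varphi(u-s)\,e\cdot e^{iu}du$, what remains is
\[
\int_\theta^{\theta'}\!\!\int_\theta^{\theta'}\varphi(u-s)\,(e\cdot e^{iu})\,ie^{is}\,du\,ds=\frac e2\int_\theta^{\theta'}\!\!\int_\theta^{\theta'}\varphi(u-s)\sin(u-s)\,du\,ds=\Delta(a,b)\,e.
\]
The first equality uses the oddness of $\varphi$ and the identity $(e\cdot e^{iu})ie^{is}-(e\cdot e^{is})ie^{iu}=\sin(u-s)\,e$.
\end{proof}

\end{document}
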